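\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{kthm}{Theorem (Kawamuro)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A short proof of the double commutant theorem\\
for central sequence factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first give short proofs of Kawamuro's double commutant theorems for the
Jones towers attached to a central sequence subfactor. We then reprove her
main theorem: a hyperfinite subfactor of finite index satisfies Popa's
bicommutant condition if and only if the central sequence factor is its own
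double commutant in the ultrapower of the enveloping factor. The difficult
implication follows from averaging one Jones projection, with no index
computation and no division into cases.
\end{abstract}

\section{Introduction}

Central sequences have been a tool in the classification of subfactors since
shortly after the work of V.~F.~R.~Jones \cite{J}. Let $N\subset M$ be
hyperfinite II$_1$ factors of finite index, $M_\infty$ the enveloping factor
of their Jones tower, and $\omega$ a free ultrafilter on $\mathbf N$.
A.~Ocneanu studied the \emph{central sequence subfactor}
\[
M'\cap N^\omega\subset M_\omega:=M'\cap M^\omega
\]
through its relative commutants in $M_\infty^\omega$. He showed that, in the
finite depth case, both algebras are equal to their double commutants there.
(See \cite[Chapter 15]{EK}.) In S.~Popa's classification \cite{P}, finite
depth is replaced by strong amenability, one form of which is a bicommutant
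condition in $M_\infty$ itself. K.~Kawamuro connected the two conditions in
the main theorem of \cite{K}, which is Theorem 5.1 there.

\begin{kthm}
The identity $(M'\cap M_\infty)'\cap M_\infty=M$ holds if and only if
$(M_\omega'\cap M_\infty^\omega)'\cap M_\infty^\omega=M_\omega$.
\end{kthm}

Put $A:=(M'\cap M_\infty)'\cap M_\infty$. Kawamuro observed that the double
commutant of $M_\omega$ is $M'\cap A^\omega$, by Ocneanu's central freedom
lemma. The difficulty is therefore the implication
\begin{equation}\label{hard}
M'\cap A^\omega\subset M^\omega\quad\Longrightarrow\quad A=M.
\end{equation}
She deduces it from the identity
$[M'\cap A^\omega:M_\omega]=[A^\omega:M^\omega]$. Her proof of this identity
has three cases. It uses orthonormal bases, a comparison of two notions of
index, and, for infinite index, the local approximation and maximality
arguments of M.~Pimsner and S.~Popa \cite{PP}. For factors of finite index,
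R.~Burstein proves the same identity with downward Jones projections
\cite[Lemma 8]{B}.

The closest later work is by I.~Chifan and S.~Das \cite{CD}. Answering a
question of Popa, they prove that an irreducible inclusion $R_1\subset R$ of
hyperfinite II$_1$ factors with $R'\cap R^\omega\subset R_1^\omega$ is
trivial. Together with Connes' theorem on the hyperfiniteness of subfactors,
this also gives (\ref{hard}). They first obtain finiteness of the index by
Popa's intertwining technique, and then compute two indices of central
sequence inclusions.

Our proof of (\ref{hard}) runs as follows. Let $F$ be a large matrix algebra
in $M$. The hypothesis forces every unitary of $F'\cap A$ to be close to $M$.
Hence the Jones projection $e_M$ moves only slightly when we average it over
these unitaries. The average commutes with $F'\cap A$ by construction. It also
commutes with $F$, \emph{because $e_M$ does}. So it commutes with all of $A$,
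and in the limit so does $e_M$.

Averaging a Jones projection to study a near inclusion is an idea of
E.~Christensen \cite{C}. It also underlies Popa's intertwining technique, and
A.~Ioana \cite{I} uses Christensen's method for perturbation estimates that
are independent of the size of a matrix tensor factor. Our contribution is the
observation that this device proves (\ref{hard}) directly. The two ultrapower
lemmas of Section \ref{prelim} are known, and we prove them so that the central
freedom lemma need not be quoted.

In Section \ref{towers} we reprove the two theorems on towers from the first
half of \cite{K}, replacing the Kosaki index estimates by a reduction to a
corner. In Section \ref{main} we prove the main theorem, using only
Section \ref{prelim}. The index identity is no longer needed for this, but we
recover it in Section \ref{index} by the same averaging.

\section{Preliminaries}\label{prelim}

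We fix a von Neumann algebra $L$ with a faithful normal tracial state $\tr$,
and a hyperfinite II$_1$ factor $M\subset L$. The example to keep in mind is
$L=M_\infty$. Subalgebras are unital von Neumann subalgebras, $\U(C)$ is the
unitary group of $C$, and $E_C$ is the trace-preserving conditional expectation
onto $C$. We have $E_{C^\omega}((x_n)_n)=(E_C(x_n))_n$. For $X\subset L^\omega$
we write
\[
X^c:=X'\cap L^\omega .
\]
We also fix full matrix algebras
$\mathbf C=F_0\subset F_1\subset F_2\subset\cdots$ whose union is weakly dense
in $M$. We recall three textbook facts. (For the last two, see \cite{C} and
\cite{SS}.)

\medskip
(1) If a von Neumann algebra $C$ contains $F_k$, then
$C=F_k\otimes(F_k'\cap C)$.

\medskip
(2) Let $\mathcal N$ be a von Neumann algebra with a faithful normal semifinite
trace, $C$ a subalgebra, and $x\in\mathcal N$ with $\|x\|_2<\infty$. The closed
convex hull of $\{uxu^*\mid u\in\U(C)\}$ in $L^2(\mathcal N)$ is a bounded
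subset of $\mathcal N$, on which $\|\cdot\|_2$-convergence implies strong
convergence. Its element $h$ of least $\|\cdot\|_2$-norm is unique, hence
commutes with $C$. We call $h$ the \emph{average of $x$ over $C$}. By
convexity,
\begin{equation}\label{av}
\|x-h\|_2\le\sup_{u\in\U(C)}\|uxu^*-x\|_2 .
\end{equation}

(3) Let $C\subset D$ be an inclusion of tracial von Neumann algebras, and $e$
the projection of $L^2(D)$ onto $L^2(C)$. Then $e$ commutes with $C$, and
$exe=E_C(x)e$ for $x\in D$. The span of $DeD$ is weakly dense in the basic
construction $\langle D,e\rangle$, which has a faithful normal semifinite trace
with $\Tr(xey)=\tr(xy)$. For $u\in\U(D)$ we have
$\Tr(ueu^*e)=\|E_C(u)\|_2^2$, and so
\begin{equation}\label{jones}
\|ueu^*-e\|_{2,\Tr}=\sqrt2\,\|u-E_C(u)\|_2 .
\end{equation}

The first lemma below is standard. The second is the diagonal argument used for
the central freedom lemma \cite[Lemma 15.20]{EK} and for
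\cite[Theorem 3.4]{K}, stated so as to serve both purposes.

\begin{lm}\label{comm}
For a subalgebra $C\subset L$ we have $(C^\omega)^c=(C'\cap L)^\omega$.
\end{lm}

\begin{proof}
The inclusion $\supset$ is clear. Let $x=(x_n)_n\in(C^\omega)^c$. By
(\ref{av}) there are $u_n\in\U(C)$ with
$\|x_n-E_{C'\cap L}(x_n)\|_2\le2\|[u_n,x_n]\|_2$. The right side tends to $0$
along $\omega$, since $x$ commutes with $(u_n)_n$.
\end{proof}

\begin{lm}\label{diag}
Let $C\subset L$ be a subalgebra and $S_1\subset S_2\subset\cdots$ finite
self-adjoint subsets of $L^\omega$. Set $D_k:=S_k'\cap C^\omega$. Then
$(\bigcap_kD_k)^c=\bigvee_kD_k^c$.
\end{lm}

\begin{proof}
The inclusion $\supset$ is clear. Suppose that $x\in L^\omega$ has
$\|\cdot\|_2$-distance greater than $\e>0$ from $\bigvee_kD_k^c$. By (\ref{av})
there are $y^k\in\U(D_k)$ with $\|[x,y^k]\|_2>\e$. Fix representing sequences
for $x$ and for each $s\in\bigcup_kS_k$, and represent $y^k$ by contractions
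$y^k_n\in C$. The sets
\[
W_k:=\{\,n\ge k\mid \|[x_n,y^k_n]\|_2>\e,\ \
\|[s_n,y^k_n]\|_2<1/k\ \text{ for all }s\in S_k\,\}
\]
belong to $\omega$. Put $y_n:=y_n^{k(n)}$, where $k(n)$ is the largest $k$ with
$n\in W_k$, and $y_n:=0$ if there is no such $k$. Since $k(n)\ge k$ on $W_k$,
the element $y=(y_n)_n$ lies in $\bigcap_kD_k$, and $\|[x,y]\|_2\ge\e$. Thus
$x\notin(\bigcap_kD_k)^c$.
\end{proof}

\section{Double commutant property of the towers}\label{towers}

In this section only, $N\subset M$ has finite index and finite depth, and
$L=M_\infty$. We set
\[
P_0:=M'\cap N^\omega,\quad P_1:=M_\omega,\quad Q_{-1}:=P_1^c,\quad Q_0:=P_0^c.
\]
The towers are defined, as in \cite[Section 2]{K}, by the following results of
Ocneanu \cite[Lemmas 15.25--15.27, 15.30 and Theorem 15.32]{EK}. Both
$P_0\subset P_1$ and $Q_{-1}\subset Q_0$ are inclusions of II$_1$ factors of
finite index, and $P_i^{cc}=P_i$ for $i=0,1$. They extend to Jones towers
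$(P_k)$ and $(Q_k)$ in $L^\omega$ as follows. Given consecutive terms
$X\subset Y$, choose any downward Jones projection $e\in X^c$ for
$Y^c\subset X^c$, and let the next term be $Z:=Y\vee\{e\}$. Then
$X\subset Y\subset Z$ and $Z^c\subset Y^c\subset X^c$ are basic constructions
of II$_1$ factors with Jones projection $e$. In particular $eX^ce=Z^ce$.

\begin{lm}\label{corner}
For $X\subset Y\subset Z$ as above, $X^{cc}=X$ implies $Z^{cc}=Z$.
\end{lm}

\begin{proof}
Since $X^c$ is a II$_1$ factor, it contains partial isometries
$v_1=e,v_2,\dots,v_r$ with $v_i=v_ie$ and $\sum_iv_iv_i^*=1$. Let
$x\in eZ^{cc}e$ and put $\tilde x:=\sum_iv_ixv_i^*$. As $x$ commutes with
$Z^ce=eX^ce$, for $a\in X^c$ we have
\[
a\tilde x=\sum_{i,j}v_j(v_j^*av_i)xv_i^*
=\sum_{i,j}v_jx(v_j^*av_i)v_i^*=\tilde xa .
\]
So $\tilde x\in X^{cc}=X$, and $x=\tilde xe\in Z$. Now choose finitely many
$w_i=w_ie$ in the II$_1$ factor $Z$ with $\sum_iw_iw_i^*=1$. Any $z\in Z^{cc}$
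equals $\sum_{i,j}w_i(w_i^*zw_j)w_j^*$, and $w_i^*zw_j\in eZ^{cc}e\subset Z$.
\end{proof}

The next two statements are \cite[Theorems 3.3 and 3.4]{K}.

\begin{thm}\label{finite}
For all $k\ge0$ we have $P_k^{cc}=P_k$ and $Q_k^{cc}=Q_k$.
\end{thm}

\begin{proof}
The property holds for $P_0$ and $P_1$. It holds for $Q_{-1}$ and $Q_0$ because
they are relative commutants. Apply Lemma \ref{corner} inductively.
\end{proof}

\begin{thm}
The algebra $Q_\infty:=\bigvee_kQ_k$ satisfies $Q_\infty^{cc}=Q_\infty$.
\end{thm}

\begin{proof}
Write $Q_k=Q_{k-1}\vee\{f_k\}$ with $f_k$ the Jones projection, so that
$Q_k^c=M'\cap N^\omega\cap\{f_1,\dots,f_k\}'$. Apply Lemma \ref{diag} with
$C=N$, letting $S_k$ consist of $f_1,\dots,f_k$ and matrix units for
$F_1,\dots,F_k$. Then $D_k\supset Q_k^c$ and $\bigcap_kD_k=Q_\infty^c$. Hence
$Q_\infty^{cc}=\bigvee_kD_k^c\subset\bigvee_kQ_k^{cc}=Q_\infty$. The reverse
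inclusion is trivial.
\end{proof}

\section{The bicommutant condition and the factor $M_\omega$}\label{main}

We now prove the main theorem, for an arbitrary tracial algebra $L$.

\begin{thm}\label{ame}
Let $M$ be a hyperfinite II$_1$ factor contained in a von Neumann algebra $L$
with a faithful normal tracial state. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $(M'\cap L)'\cap L=M$.
\item[\rm(2)] $(M_\omega'\cap L^\omega)'\cap L^\omega=M_\omega$.
\end{enumerate}
\end{thm}

Taking $L=M_\infty$ gives \cite[Theorem 5.1]{K}, with no assumption of
irreducibility, extremality or finite depth. Condition (1) is then the form in
which strong amenability enters that theorem; see \cite{P} for its relation to
the other forms.

We set $B:=M'\cap L$ and $A:=B'\cap L\supset M$. The first identity below is a
case of Ocneanu's central freedom lemma, and the second is the consequence drawn
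from it in \cite{K}.

\begin{lm}\label{free}
We have $M_\omega^c=M\vee B^\omega$ and $M_\omega^{cc}=M'\cap A^\omega$.
\end{lm}

\begin{proof}
Clearly $M$ and $B^\omega$ commute with $M_\omega$. For the converse, put
$C_k:=F_k'\cap M$. Fact (1) of Section \ref{prelim}, applied to $C_k'\cap L$
and to $M$, gives
\[
C_k'\cap L=F_k\otimes(F_k'\cap C_k'\cap L)=F_k\otimes B.
\]
The algebra $D_k:=F_k'\cap M^\omega$ contains $C_k^\omega$. So by
Lemma \ref{comm},
\[
D_k^c\subset(C_k'\cap L)^\omega=F_k\otimes B^\omega\subset M\vee B^\omega .
\]
Apply Lemma \ref{diag} with $C=M$, letting $S_k$ consist of matrix units for
$F_1,\dots,F_k$. Since $\bigcap_kD_k=M_\omega$, we obtain
$M_\omega^c\subset M\vee B^\omega$. Finally,
$M_\omega^{cc}=M'\cap(B^\omega)^c=M'\cap A^\omega$ by Lemma \ref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ame}, $(1)\Rightarrow(2)$]
If $A=M$, then Lemma \ref{free} gives $M_\omega^{cc}=M'\cap M^\omega$.
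\end{proof}

The converse rests on the following proposition.

\begin{prop}\label{key}
Let $A$ be any tracial von Neumann algebra containing the hyperfinite II$_1$
factor $M$. If $M'\cap A^\omega\subset M^\omega$, then $A=M$.
\end{prop}

\begin{proof}
Put
\[
\delta_k:=\sup\{\|u-E_M(u)\|_2\mid u\in\U(F_k'\cap A)\},
\]
and choose $u_k\in\U(F_k'\cap A)$ with $\|u_k-E_M(u_k)\|_2\ge\delta_k/2$. The
element $(u_k)_k$ commutes with every $F_j$, so it lies in
$M'\cap A^\omega\subset M^\omega$. Hence $\lim_\omega\delta_k=0$.

Let $e$ be the Jones projection of $M\subset A$, and let
$h_k\in\langle A,e\rangle$ be its average over $F_k'\cap A$. By (\ref{av}) and
(\ref{jones}),
\[
\|e-h_k\|_{2,\Tr}\le\sqrt2\,\delta_k .
\]
Since $F_k\subset M$ commutes with $e$, it commutes with $ueu^*$ for every
$u\in\U(F_k'\cap A)$, and therefore with $h_k$. Thus $h_k$ commutes with
$F_k\otimes(F_k'\cap A)=A$. For any $v\in\U(A)$ and any $k$, it follows that
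\[
\sqrt2\,\|v-E_M(v)\|_2=\|vev^*-e\|_{2,\Tr}
\le2\|e-h_k\|_{2,\Tr}\le2\sqrt2\,\delta_k .
\]
Letting $k\to\omega$, we get $v\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ame}, $(2)\Rightarrow(1)$]
By Lemma \ref{free}, condition (2) says that $M'\cap A^\omega=M_\omega$. Then
$A=M$ by Proposition \ref{key}.
\end{proof}

\section{Application to the index}\label{index}

The proof of the main theorem is complete. We add a proof of the index identity
\cite[Lemma 5.6 and Theorem 5.7]{K} that treats finite and infinite index
together. For $C\subset D$ as in fact (3) of Section \ref{prelim}, we put
$[D:C]:=\Tr(1)\in[1,\infty]$. This is $\dim_CL^2(D)$ when $C$ is a II$_1$
factor.

\begin{thm}\label{AM}
Let $A$ be a tracial von Neumann algebra containing the hyperfinite II$_1$
factor $M$. Then $[M'\cap A^\omega:M_\omega]=[A^\omega:M^\omega]=[A:M]$.
\end{thm}

We use a finite substitute for the orthonormal bases of \cite{PP}. For
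$C\subset D$ and a finite row $y=(y_1,\dots,y_r)$ in $D$, set
\[
t(y):=\sum_iy_iey_i^*,\qquad G(y):=\bigl(E_C(y_i^*y_j)\bigr)_{i,j}.
\]
Then $\Tr t(y)=\sum_i\|y_i\|_2^2$, and for $u\in\U(D)$,
\begin{equation}\label{form}
\Tr(t(y)ueu^*)=\sum_i\|E_C(y_i^*u)\|_2^2=\langle t(y)\hat u,\hat u\rangle .
\end{equation}
The row $T=(y_1e,\dots,y_re)$ has $TT^*=t(y)$ and $T^*T=G(y)e$. So $t(y)\le1$
if and only if $G(y)\le1$. We call such a row $y$ \emph{contractive}.

\begin{lm}\label{rows}
$[D:C]$ is the supremum of $\sum_i\|y_i\|_2^2$ over all contractive rows $y$.
\end{lm}

\begin{proof}
A contractive row has $\Tr t(y)\le\Tr(1)$. Conversely, Kaplansky's density
theorem gives a net of contractions $s=\sum_ia_ieb_i$, with $a_i,b_i\in D$,
converging $*$-strongly to $1$. We have $ss^*=t(y)$ for the row $y=aH^{1/2}$,
where $a=(a_i)_i$ and $H=(E_C(b_ib_j^*))_{i,j}\ge0$. Now use the lower
semicontinuity of $\Tr$.
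\end{proof}

\begin{lm}\label{lift}
A contractive row $y$ for $M^\omega\subset A^\omega$ is represented by
contractive rows $y^{(n)}$ for $M\subset A$. If the entries of $y$ commute with
$M$, we can take those of $y^{(n)}$ in $F_{k(n)}'\cap A$, with
$k(n)\to\infty$ along $\omega$.
\end{lm}

\begin{proof}
Take a bounded representing sequence of rows $z^{(n)}$, and put
\[
y^{(n)}:=z^{(n)}g(G(z^{(n)})),\qquad g(\lambda):=\max(\lambda,1)^{-1/2}.
\]
These rows are contractive because $\lambda g(\lambda)^2\le1$. They represent
$y$ because $g(G(y))=1$.

Suppose that the entries of $y$ commute with $M$. The map $E_{F_k'\cap A}$ is
the mean of the conjugations by a finite group of unitaries spanning $F_k$.
Hence, for fixed $k\ge1$, it moves each entry of $z^{(n)}$ by at most $1/k$ in
$\|\cdot\|_2$, for a set of $n$ belonging to $\omega$. Let $k(n)$ be the largest
$k\le n$ with this property, or $0$ if there is none. Apply
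$E_{F_{k(n)}'\cap A}$ to the entries of $z^{(n)}$ before defining $y^{(n)}$.
The entries of $G(z^{(n)})$, and so those of $y^{(n)}$, then commute with
$F_{k(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AM}]
Put $S:=M'\cap A^\omega$ and $d:=[S:M_\omega]$. Since $E_{M^\omega}$ maps $S$
into $M_\omega$, a contractive row for $M_\omega\subset S$ is contractive for
$M^\omega\subset A^\omega$. Lemmas \ref{rows} and \ref{lift} therefore give
\[
d\le[A^\omega:M^\omega]\le[A:M].
\]
It remains to show $[A:M]\le d$, and we may assume $d<\infty$.

Given $\e>0$, choose a contractive row $y$ for $M_\omega\subset S$ with
$\Tr(1-t(y))<\e$. By (\ref{form}), every $u\in\U(S)$ satisfies
\begin{equation}\label{unif}
\sum_i\|E_{M^\omega}(y_i^*u)\|_2^2
=1-\Tr\bigl((1-t(y))ueu^*\bigr)>1-\e .
\end{equation}
Lift $y$ as in Lemma \ref{lift}. Choose $u_n\in\U(F_{k(n)}'\cap A)$ at which
the function $u\mapsto\langle t(y^{(n)})\hat u,\hat u\rangle$ is within $1/n$
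of its infimum on this group. Then $(u_n)_n\in\U(S)$, so (\ref{unif}) applies
to it. Hence, for some $n$, the positive contraction
$t:=t(y^{(n)})\in\langle A,e_M\rangle$ and the algebra $F:=F_{k(n)}$ satisfy
\[
t\in F',\qquad \Tr t<d+\e,\qquad
\langle u^*tu\hat1,\hat1\rangle>1-\e\quad\text{for all }u\in\U(F'\cap A).
\]

Let $h_\e$ be the average of $t$ over $F'\cap A$. As in Proposition \ref{key},
it commutes with $A$. Moreover $0\le h_\e\le1$, $\Tr h_\e\le d+\e$ and
$\langle h_\e\hat1,\hat1\rangle\ge1-\e$. For $a\in A$ we obtain
\[
\langle(1-h_\e)\hat a,\hat a\rangle=\|a(1-h_\e)^{1/2}\hat1\|^2\le\e\|a\|^2 .
\]
Thus $h_\e\to1$ weakly as $\e\to0$, and lower semicontinuity gives
$[A:M]=\Tr(1)\le d$.
\end{proof}

\begin{remark}
Hyperfiniteness of $M$ cannot be dropped from Proposition \ref{key} or
Theorem \ref{AM}: the natural inclusion of free group factors
$M=L(\mathbf F_2)\subset A=L(\mathbf F_3)$ has $M'\cap A^\omega=\mathbf C$.
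We have not addressed the question, left open in \cite{K}, of whether
$\bigvee_kP_k$ is equal to its double commutant.
\end{remark}

\end{document}
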